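\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Greedy lattice animals in a box]{Greedy lattice animals in a box:\\ Short proofs by a joining lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the sites of $\Zd$ carry independent and identically distributed real scores, and call a connected subset of an $n$-box greedy if its total score is maximal. Hammond proved, with no condition on the negative tail of the scores, that this maximum divided by $n^d$ converges, that in the supercritical phase a greedy set visits every block in the largest cluster of a dense block percolation, and that at criticality the maximum grows at most linearly, up to a power of $\log n$. We derive these results from one elementary lemma on joining connected sets. The convergence is obtained under a first moment condition on the positive tail, and the logarithmic exponent at criticality is lowered from $d/(d-1)$ to $1/d$.
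\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$, and let the \emph{scores} $\{X_v:v\in\Zd\}$ be independent real random variables with a common distribution function $F$. A \emph{lattice animal}, or animal, is a finite, non-empty, connected subset of $\Zd$. The \emph{weight} of a finite set $\xi$ is $S(\xi)=\sum_{v\in\xi}X_v$. We write $N_n$ for the greatest weight of an animal that has $n$ sites and contains the origin.

The linear growth of $N_n$ for non-negative scores was established by Cox, Gandolfi, Griffin and Kesten \cite{CGGK} and by Gandolfi and Kesten \cite{GK}. Martin \cite{Martin} weakened their moment hypothesis to
\begin{equation}\label{tail}
\int_0^\infty (1-F(x))^{1/d}\,dx<\infty .
\end{equation}
Note that \eqref{tail} implies $\EE X_0^+<\infty$. Still for non-negative scores, Verg\`es \cite{Verges} has treated ergodic environments, and Baslingker, Spivak and Vir\'ag \cite{BSV} have found the sharp condition for linear growth.

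Scores of both signs give rise to a phase transition. An \emph{$n$-box} is a translate of $B_n=\{0,\dots,n-1\}^d$. Let $G_n$ be the greatest weight of an animal contained in $B_n$. An animal that attains it is called \emph{greedy in $B_n$}, and $L_n$ denotes the least size of such an animal. Dembo, Gandolfi and Kesten proved the following.

\begin{thmA}[{\cite[Theorems 2.1 and 3.2, and the note on p.~207]{DGK}}]
Suppose that \eqref{tail} holds.
\begin{enumerate}
\item[(i)] The sequence $n^{-1}N_n$ converges almost surely to a finite constant $N$.
\item[(ii)] If $N>0$, there is a constant $c_0>0$ such that, almost surely, $G_n\ge c_0n^d$ for all large $n$.\footnote{The boxes in \cite{DGK} are centred at the origin. We state the form used in \cite{H}. It follows from the centred form by translation invariance and Theorem \ref{limit}, whose proof does not use Theorem A.}
\end{enumerate}
\end{thmA}

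Starting from Theorem A, Hammond \cite{H} proved four theorems about greedy animals in a box. Our purpose is to give short proofs of them from the same starting point. The first describes how a greedy animal spreads through the box when $N>0$. Given $\ell\ge1$, we partition $\Zd$ into the \emph{tiles} $T_a=\ell a+B_\ell$, $a\in\Zd$.

\begin{theorem}\label{geometry}
Suppose that \eqref{tail} holds and that $N>0$. For each $\eps>0$, there are an integer $\ell$ and an independent site percolation $P\subseteq\Zd$ of parameter at least $1-\eps$, coupled with the scores, for which the following holds almost surely. For every integer $C\ge0$ and all sufficiently large $n$, each greedy animal in $B_n$ meets $T_a$ for every $a$ in any largest connected component of
\begin{equation}\label{inner}
\big\{a\in P:\ T_a\subseteq\{C\ell,\dots,n-1-C\ell\}^d\big\}.
\end{equation}
\end{theorem}

In \cite{H}, this is asserted for some $C$. The second theorem is the law of large numbers for $G_n$, which is proved there under \eqref{tail}.

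\begin{theorem}\label{limit}
If $\EE X_0^+<\infty$, then $n^{-d}G_n$ converges almost surely to a finite constant $G$.
\end{theorem}

The third compares $G$ with the lower density $L=\liminf_n n^{-d}L_n$.

\begin{theorem}\label{compare}
If \eqref{tail} holds and $N>0$, then $G\le LN$ almost surely.
\end{theorem}

The last concerns the critical case. It is proved in \cite{H} for $c>d/(d-1)$.

\begin{theorem}\label{critical}
If \eqref{tail} holds and $N=0$, then, for every $c>1/d$, almost surely
\[
\lim_{n\to\infty}n^{-1}(\log n)^{-c}\,G_n=0 .
\]
\end{theorem}

The difficulty in all four theorems is that the negative tail of $F$ is arbitrary, so that animals must be linked by paths that avoid the sites of very low score. In \cite{H}, such paths are obtained from theorems on the connectedness of boundaries and of separating sets, two isoperimetric inequalities, the exponential decay of subcritical clusters, and the estimates of Antal and Pisztora \cite{AP}. Tim\'ar \cite{Timar} has since found an elementary proof of the theorem on boundaries, which shortens one of these steps. We replace all of them by a count of connected sets and a single deterministic statement, Lemma \ref{join}.

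Applied to the lattice of tiles, the same lemma brings the greedy animal into contact with the largest cluster of $P$, so we need neither the density of that cluster nor the competing animal that \cite{H} builds along it. For Theorem \ref{limit}, a sum of independent variables bounds $G_n$ on both sides. This replaces the construction in \cite{H} that packs exceptionally heavy boxes of varying size into a background animal.

Several ideas are borrowed. The cancellation modulo two in Lemma \ref{join} is Tim\'ar's \cite{Timar}, with a precursor in \cite{BB}. Detours around clusters of bad sites appear in \cite{AP,H}, and controlling the clusters met by a path through a count of animals is in the spirit of \cite{FN}. The auxiliary quantity in Section \ref{seclimit} is a lattice version of the boundary functionals of Redmond and Yukich \cite{RY}. From \cite{H} we keep the use of active tiles and of stochastic domination, the exchange argument in Step 1 of the proof of Theorem \ref{geometry}, the plan of Section \ref{seccompare}, and the chaining of tiles in Lemma \ref{finite}.

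\medskip
\noindent{\bf Organization.}
Section \ref{secgeom} contains the joining lemma and the proof of Theorem \ref{geometry}. Theorems \ref{limit}, \ref{compare} and \ref{critical} are proved in Sections \ref{seclimit}, \ref{seccompare} and \ref{seccrit}.

\medskip
\noindent{\bf Remark.}
No result of \cite{H} is used. We rely on Theorem A and on the domination theorem stated below as Theorem B, both of which are also inputs in \cite{H}, and on the fact that site percolation on $\Zd$ has critical value $p_c<1$ \cite{Gr}. The proof of Theorem \ref{limit} needs none of these. We do not treat the results in the appendix of the arXiv version of \cite{H}, which concern animals of prescribed density.

\section{Joining animals, and their geometry: proof of Theorem \ref{geometry}}\label{secgeom}

Distances and diameters are measured in the sup-norm. A set of diameter less than $k$ lies in a $k$-box, so a set with more than $k^d$ sites has diameter at least $k$. The words adjacent, path and connected refer to the nearest-neighbour graph. We say \emph{$*$-connected} for the graph in which all pairs of sites at distance one are joined. A \emph{rectangle} is a product of $d$ finite intervals of integers, and its \emph{sides} are the cardinalities of these intervals. We set $k_n=\lceil(\log n)^2\rceil$.

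\begin{defin}
Suppose that each site is coloured black or white. A rectangle $R$ is \emph{$k$-sparse} if, in every $*$-connected subset of $R$ with at least $k$ sites, fewer than half of the sites are black.
\end{defin}

This property passes to subrectangles, and it survives if black sites are repainted white.

\begin{lemma}\label{count}
Suppose that sites are black independently, with probability at most $q=2^{-6}9^{-2d}$. Then a rectangle $R$ fails to be $k$-sparse with probability at most $2^{-k}|R|$. In particular, if $R_n$ are deterministic rectangles with $|R_n|=O(n^d)$, then almost surely $R_n$ is $k_n$-sparse for all large $n$.
\end{lemma}

\begin{proof}
A $*$-connected set of $j$ sites that contains a given site is the range of a walk of $2(j-1)$ steps from that site around a spanning tree. Hence there are at most $9^{dj}$ such sets. Each is at least half black with probability at most $2^jq^{j/2}$. The probability of failure is thus at most $|R|\sum_{j\ge k}4^{-j}\le2^{-k}|R|$. The last assertion follows from the Borel--Cantelli lemma.
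\end{proof}

We come to the joining lemma. The animals in it may contain black sites, and they may overlap. Put $\rho=3^d(2d+1)$.

\begin{lemma}\label{join}
Let $R$ be a $k$-sparse rectangle whose sides all exceed $k$. Let $\xi_1,\dots,\xi_r\subseteq R$ be animals of diameter at least $k$, with union $A$.
\begin{enumerate}
\item[(a)] If an animal $\Gamma\subseteq R$ meets every $\xi_i$, then there is a set $W\subseteq R\setminus A$ of white sites such that $A\cup W$ is connected and $|W|\le3^d(2|\Gamma|+k)$.
\item[(b)] If $r=2$ and the sides of $R$ are at most $s$, then there is such a set $W$ with $|W|\le\rho s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) follows from (a) on taking for $\Gamma$ a shortest path in $R$ from $\xi_1$ to $\xi_2$, which has at most $ds$ sites.

To prove (a), repaint $A$ white. Call the $*$-connected components of the set of black sites of $R$ \emph{clusters}. By sparseness, each has fewer than $k$ sites. Let $\KK$ be the family of clusters that meet $\Gamma$, and let $U$ be the union of $\Gamma$ and these clusters. The set $U$ is $*$-connected and $U\setminus\Gamma$ is black, so either $|U|<k$ or $|U|<2|\Gamma|$. Hence the set $V$ of white sites of $R$ within distance one of $U$ has at most $3^d(2|\Gamma|+k)$ elements. It suffices to join any two distinct sites $x,y\in\Gamma\cap A$ by a path in $V$, since we may then let $W$ consist of the sites of these paths that lie outside $A$.

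We first observe that, for each $K\in\KK$, there is a path $\pi_K$ from $x$ to $y$ in $R\setminus K$. Enclose $K$ in a $k$-box $Q$. The set $R\setminus Q$ is the union of those slices $\{v\in R:v_j=t\}$ that miss $Q$. There is such a slice for every direction $j$, because the sides of $R$ exceed $k$, and slices in different directions intersect. So $R\setminus Q$ is connected. Each of $x$ and $y$ lies in one of the animals $\xi_i$, which avoids $K$ and is too wide to be contained in $Q$. This gives $\pi_K$.

Now let $\pi$ be a path from $x$ to $y$ in $\Gamma$. Regard paths as sets of edges, to be added modulo two, and say that a set of edges \emph{touches} the endpoints of its edges. The sum $\pi+\pi_K$ is a sum of unit squares ($4$-cycles) contained in $R$. Indeed, exchanging two consecutive perpendicular steps of a walk in $R$ keeps it in $R$ and adds one such square. These exchanges, with the deletion of immediate reversals, turn any walk from $x$ to $y$ into the one that corrects the coordinates in order.

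Fix such a representation of $\pi+\pi_K$, and let $z_K$ be the sum of those squares in it that touch $K$. Then:
\begin{itemize}
\item $\pi+z_K$ does not touch $K$, since it equals the sum of $\pi_K$ and the remaining squares;
\item every site touched by $z_K$ is within distance one of $K$, and so is either white or in $K$.
\end{itemize}
Consider
\[
\sigma=\pi+\sum_{K\in\KK}z_K .
\]
Every site touched by $\sigma$ is within distance one of $U$, and is either white or in some $K\in\KK$. The latter is impossible, because neither $\pi+z_K$ nor any $z_{K'}$ with $K'\ne K$ touches $K$. Thus $\sigma$ touches only sites of $V$. Its only vertices of odd degree are $x$ and $y$, so it contains a path between them.
\end{proof}

For the rest of the paper, fix $\lambda\ge0$ so large that $\PP(X_0<-\lambda)\le q$ and $\PP(X_0\ge-\lambda)>p_c$. Unless we say otherwise, a site $v$ is black when $X_v<-\lambda$. Adding $j$ white sites to a set lowers its weight by at most $\lambda j$.

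\begin{lemma}\label{size}
If \eqref{tail} holds and $N>0$, there is a constant $c_1>0$ such that, almost surely, $L_n\ge c_1n^d$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $M>0$ with $\EE(X_0-M)^+<c_0/2$. We have
\[
G_n\le ML_n+\sum_{v\in B_n}(X_v-M)^+ ,
\]
so Theorem A(ii) and the strong law of large numbers give the claim with $c_1=c_0/(2M)$.
\end{proof}

\begin{defin}
Put $\kappa=7\rho\lambda+2$, and let $\ell$ be large, so that $k_\ell<\ell$. Write $T_a^+$ for the $7\ell$-box of sites within distance $3\ell$ of $T_a$. The site $a$ is \emph{active} if $T_a^+$ is $k_\ell$-sparse and $T_a$ contains an animal $\gamma_a$ of diameter at least $k_\ell$ and weight at least $\kappa\ell$.
\end{defin}

Whether $a$ is active depends only on the scores in $T_a^+$. The following theorem of Liggett, Schonmann and Stacey therefore applies to the set of active sites, whatever the value of $\ell$.

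\begin{thmB}[{\cite[Theorem 0.0]{LSS}}]
For each $\eps\in(0,1)$ there is $\delta=\delta(\eps,d)>0$ with the following property. Suppose that a random subset of $\Zd$ contains each site with probability at least $1-\delta$, and that its restrictions to any two sets at distance at least $7$ are independent. Then it can be coupled so as to contain an independent site percolation of parameter $1-\eps$.
\end{thmB}

\begin{proof}[Proof of Theorem \ref{geometry}]
We may assume that $\eps\le q$. By Theorem A(ii) and Lemma \ref{size}, with probability tending to one as $\ell\to\infty$, a greedy animal in $B_\ell$ has weight at least $\kappa\ell$ and more than $k_\ell^d$ sites. Together with Lemma \ref{count}, this shows that the probability of being active tends to one. By Theorem B, we may fix $\ell$ and a percolation $P$ of parameter $1-\eps$ all of whose sites are active.

Let $n$ be large, and let $\xi$ be any greedy animal in $B_n$, so that $|\xi|\ge c_1n^d$. Put $m=\lfloor n/\ell\rfloor$, and define $\phi:B_n\to B_m$ by
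\[
\phi(v)_j=\min\{\lfloor v_j/\ell\rfloor,\,m-1\},\qquad 1\le j\le d .
\]
This map sends $T_a$ to $a$ for $a\in B_m$, sends adjacent sites to equal or adjacent sites, and has fibres of size at most $(2\ell)^d$. Thus $\phi(\xi)$ is an animal with more than $k_m^d$ sites.

\smallskip
\noindent\emph{Step 1: if $a\in P\cap B_m$ lies in or is adjacent to $\phi(\xi)$, then $\xi$ meets $T_a$.}

The hypothesis provides a site $v\in\xi$ within distance $2\ell$ of $T_a$. Since $|\xi|>(2k_\ell+1)^d$, we may follow a path in $\xi$ from $v$ until it first reaches distance $k_\ell$ from $v$. This path $\tau$ lies in the rectangle $R=T_a^+\cap B_n$, which is $k_\ell$-sparse and has sides between $\ell$ and $7\ell$. Lemma \ref{join}(b) joins $\tau$ to $\gamma_a$ by a set $W\subseteq R$ of at most $7\rho\ell$ white sites. If $\xi$ missed $T_a$, then $\xi\cup W\cup\gamma_a$ would be an animal in $B_n$ of weight at least
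\[
S(\xi)+\kappa\ell-7\rho\lambda\ell>S(\xi),
\]
which is impossible.

\smallskip
In the remaining two steps, we colour the sites of $P$ white and all others black. By Lemma \ref{count}, $B_m$ is $k_m$-sparse for this colouring when $n$ is large.

\smallskip
\noindent\emph{Step 2: if $\Lambda$ is a component of $P\cap B_m$ with diameter at least $k_m$, then $\xi$ meets $T_a$ for every $a\in\Lambda$.}

By Lemma \ref{join}(b), there is a set $W\subseteq(P\cap B_m)\setminus\Lambda$ such that $\Lambda\cup W\cup\phi(\xi)$ is connected. As $\Lambda$ is a component, no site of $W$ is adjacent to it. Hence some $a\in\Lambda$ lies in or is adjacent to $\phi(\xi)$, and $\xi$ meets $T_a$ by Step 1. But then $a\in\phi(\xi)$, so that Step 1 applies to the neighbours of $a$ in $\Lambda$, and by induction to all of $\Lambda$.

\smallskip
\noindent\emph{Step 3: each largest component of \eqref{inner} lies in such a set $\Lambda$.}

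The set \eqref{inner} is $P\cap\{C,\dots,m-1-C\}^d$. Applying Lemma \ref{join}(b) to two opposite faces of this box, we find in it a path of at least $m-2C-2$ sites of $P$. For large $n$, a largest component therefore has more than $k_m^d$ sites, and so has diameter at least $k_m$.
\end{proof}

\section{Convergence of the weight: proof of Theorem \ref{limit}}\label{seclimit}

The idea is to relax connectivity inside each tile, by allowing many components provided that each reaches the edge of the tile. Every animal breaks into pieces of this kind, which gives an upper bound. Conversely, all such pieces are attached to a grid of negligible volume, along which Lemma \ref{join}(a) links them.

\begin{proof}[Proof of Theorem \ref{limit}]
Suppose first that $X_0\le M$ almost surely, for a constant $M>0$. The \emph{rim} of a box $B$ is the set of its sites that are adjacent to a site outside $B$. Let $H(B)$ be the greatest weight of a subset of $B$, possibly empty, each of whose components meets the rim. Then $0\le H(B)\le M|B|$, and for each $\ell$ the variables $H(T_a)$ are independent and identically distributed. We will show that $n^{-d}G_n$ converges to
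\[
h=\inf_{\ell\ge1}\ \ell^{-d}\,\EE H(B_\ell).
\]

For the upper bound, fix $\ell$. An animal contained in one tile weighs at most $M\ell^d$. For any other animal $\xi$, each component of $\xi\cap T_a$ meets the rim of $T_a$, so that $S(\xi\cap T_a)\le H(T_a)$. Therefore
\[
G_n\le M\ell^d+\sum_{a\in B_{\lceil n/\ell\rceil}}H(T_a).
\]
By the strong law, $\limsup_n n^{-d}G_n\le\ell^{-d}\,\EE H(B_\ell)$ almost surely. Since $\ell$ is arbitrary, $\limsup_n n^{-d}G_n\le h$.

For the lower bound, take $\ell=\lceil n^{1/3}\rceil$ and $m=\lfloor n/\ell\rfloor$, and put $Z_n=\sum_{a\in B_m}H(T_a)$. Then
\[
\EE Z_n\ge h(m\ell)^d=(h+o(1))n^d,\qquad
\operatorname{Var}(n^{-d}Z_n)\le M^2(\ell/n)^d=O(n^{-4/3}).
\]
Chebyshev's inequality and the Borel--Cantelli lemma give $\liminf_n n^{-d}Z_n\ge h$ almost surely. It remains to show that, almost surely,
\begin{equation}\label{glue}
G_n\ge Z_n-o(n^d).
\end{equation}

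Let $\Gamma$ be the union of the rims of the tiles $T_a$, $a\in B_m$. This is an animal in $B_n$, and $|\Gamma|\le2d\ell^{d-1}m^d\le2dn^{d-1/3}$. In each of these tiles, choose a set that attains $H(T_a)$, and call its components \emph{pieces}. The pieces are disjoint, each meets $\Gamma$, and their total weight is $Z_n$.

Discard the pieces of diameter less than $k_n$. They lie within distance $k_n$ of $\Gamma$, so their total weight is at most $M(2k_n+1)^d|\Gamma|=o(n^d)$. If no piece remains, then \eqref{glue} follows from $G_n\ge X_0$. Otherwise, recall from Lemma \ref{count} that $B_n$ is $k_n$-sparse for all large $n$. Lemma \ref{join}(a) then joins the remaining pieces into one animal in $B_n$ by adding at most $3^d(2|\Gamma|+k_n)=o(n^d)$ white sites. This proves \eqref{glue}, and with it the theorem for scores that are bounded above.

In general, let $G_n^M$ and $h^M$ be the quantities above for the scores $\min\{X_v,M\}$. Then
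\[
G_n^M\le G_n\le G_n^M+\sum_{v\in B_n}(X_v-M)^+ .
\]
Almost surely, for every positive integer $M$, all limit points of $n^{-d}G_n$ therefore lie in the deterministic interval $[h^M,\,h^M+\EE(X_0-M)^+]$. The length of this interval tends to zero as $M\to\infty$.
\end{proof}

\section{Weight against size: proof of Theorem \ref{compare}}\label{seccompare}

We attach a greedy animal to the origin at small cost, and compare the result with Theorem A(i).

\begin{proof}[Proof of Theorem \ref{compare}]
Since the white sites percolate, there is almost surely an infinite self-avoiding path from the origin with only finitely many black sites. Let $\tau_n$ consist of its first $n$ sites, and let $\xi_n$ be a greedy animal in $B_n$ of size $L_n$. For large $n$, both have more than $k_n^d$ sites, the second by Lemma \ref{size}. Both lie in $\{-n,\dots,n\}^d$, which is $k_n$-sparse for large $n$. Lemma \ref{join}(b) joins them by $O(n)$ white sites.

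The resulting animal $\zeta_n$ contains the origin, and satisfies $|\zeta_n|=L_n+O(n)$ and $S(\zeta_n)\ge G_n-O(n)$. As $|\zeta_n|\to\infty$ and $L_n\le n^d$, Theorem A(i) gives
\[
G_n\le N_{|\zeta_n|}+O(n)=NL_n+o(n^d).
\]
Divide by $n^d$ and take the lower limit.
\end{proof}

\section{The critical case: proof of Theorem \ref{critical}}\label{seccrit}

We first show that, at criticality, $G_\ell$ is at most linear in $\ell$ with probability bounded away from zero. Independence then turns this into a tail bound.

\begin{lemma}\label{finite}
If \eqref{tail} holds and $N=0$, there is $\eta\in(0,1)$ such that $\PP(G_\ell<\kappa\ell)\ge\eta$ for all large $\ell$.
\end{lemma}

\begin{proof}
We begin by showing that narrow animals are light. Since
\[
\frac x2\,(1-F(x))^{1/d}\le\int_{x/2}^x(1-F(t))^{1/d}\,dt ,
\]
condition \eqref{tail} gives $1-F(x)=o(x^{-d})$. So the expected number of sites of $B_\ell$ with score above $\ell$ tends to zero. The expected number of pairs of distinct sites of $B_\ell$, at distance less than $k_\ell$ and both with score above $\ell^{2/3}$, is $O(\ell^dk_\ell^d\ell^{-4d/3})$, which also tends to zero. Hence, with probability tending to one, every animal in $B_\ell$ of diameter less than $k_\ell$ weighs at most $\ell+k_\ell^d\ell^{2/3}<\kappa\ell$. With Lemma \ref{count}, this yields
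\[
\PP(0\text{ is active})\ge\PP(G_\ell\ge\kappa\ell)-o(1).
\]

If the lemma fails, then the left side is arbitrarily close to one for suitable large $\ell$. By Theorem B, we may fix $\ell$ so that, almost surely, there is an infinite self-avoiding path $a_1,a_2,\dots$ of active sites. For each $i$, Lemma \ref{join}(b), applied in $T_{a_i}^+$, joins $\gamma_{a_i}$ to $\gamma_{a_{i+1}}$ by at most $7\rho\ell$ white sites. The disjoint animals $\gamma_{a_1},\dots,\gamma_{a_j}$ and the links between them form an animal of weight at least $(\kappa-7\rho\lambda)\ell j=2\ell j$, with between $j$ and $(\ell^d+7\rho\ell)j$ sites. Adding a fixed path from the origin to $\gamma_{a_1}$ changes the weight and the size by amounts that are bounded in $j$. Letting $j\to\infty$, we obtain $N\ge2\ell/(\ell^d+7\rho\ell)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
The box $B_{rm}$ is the union of $r^d$ disjoint $m$-boxes. For large $m$ and every integer $r\ge1$, Lemma \ref{finite} thus gives
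\[
\eta\le\PP(G_{rm}<\kappa rm)\le\PP(G_m<\kappa rm)^{r^d}\le\exp\big\{-r^d\,\PP(G_m\ge\kappa rm)\big\},
\]
so that
\[
\PP(G_m\ge\kappa rm)\le r^{-d}\log(1/\eta).
\]
Choose $b\in(1/d,c)$, and take $m=2^j$ and $r=\lceil j^b\rceil$. These bounds are summable in $j$, so almost surely $G_{2^j}<\kappa\lceil j^b\rceil2^j$ for all large $j$. Since $G_n$ is non-decreasing in $n$, we conclude that $X_0\le G_n\le O(n(\log n)^b)$, and the theorem follows.
\end{proof}

\end{document}
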